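\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\DeclareMathOperator{\dom}{Dom}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\numberwithin{equation}{section}

\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\Rz}{\mathcal{R}}
\newcommand{\En}{\mathcal{E}}

\title[The Dunkl Ornstein--Uhlenbeck setting]
{Maximal operators and Riesz transforms in the Dunkl Ornstein--Uhlenbeck
setting for arbitrary reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the maximal operator of the Dunkl Ornstein--Uhlenbeck semigroup
is of weak type $(1,1)$ for every finite reflection group and every nonnegative
multiplicity function. The constant is at most $C\log(2N)$, where $N$ is the
homogeneous dimension. In the same generality, the Riesz transforms of all
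orders are bounded on $L^p$, $1<p<\infty$, and those of orders one and two are
of weak type $(1,1)$. For $p\ge2$ we determine the norm of the first order
transform up to a factor depending only on $p$.
\end{abstract}

\maketitle

\section{Introduction}

Two basic theorems of Gaussian harmonic analysis are due to Sj\"ogren and Meyer.
Sj\"ogren \cite{Sj} proved that the maximal operator of the Ornstein--Uhlenbeck
semigroup in $\rd$ is of weak type $(1,1)$, extending a one-dimensional result
of Muckenhoupt \cite{Mu}. Meyer \cite{Me2} proved that the Gaussian Riesz
transforms are bounded on $L^p$, $1<p<\infty$. The Gaussian measure is not
doubling, and carrying these theorems over to other orthogonal expansions has
required separate arguments. For the Laguerre maximal operator see
\cite{Di,Sa,NSS}.

We establish both theorems for the Dunkl Ornstein--Uhlenbeck operator
$$
L=-\Delta_k+\langle x,\nabla\rangle .
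$$
Here $\Delta_k=\sum_jT_j^2$ is the Dunkl Laplacian of a finite reflection group
$G$ on $\rd$ with multiplicity function $k\ge0$. The operator $L$ is nonlocal,
and its eigenfunctions are R\"osler's generalized Hermite polynomials \cite{R1}.
We consider
\begin{itemize}
\item the maximal operator $P_*\colon f\mapsto\sup_{t>0}|e^{-tL}f|$,
\item the Riesz transforms
$\Rz_m\colon f\mapsto(T_{j_1}\cdots T_{j_m}L^{-m/2}f)_{j_1,\dots,j_m}$.
\end{itemize}

Earlier results on these operators concern groups generated by coordinate
reflections. The weak type $(1,1)$ of $P_*$ was proved in \cite{BFSU} for $d=1$,
and it is known for $G=\mathbb Z_2^d$, see \cite{NRS,ALN}. Nowak, Roncal and
Stempak \cite{NRS} introduced the Riesz transforms and proved their $L^p$
boundedness for $G=\mathbb Z_2$. Nefzi \cite{Ne} continued that study to higher
orders. For $\mathbb Z_2^d$ the kernels are products of Bessel functions and
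Laguerre theory applies. No such reduction exists for a general group, and to
our knowledge both problems have remained open. General groups have been treated
for the Dunkl Laplacian and the Dunkl harmonic oscillator \cite{AS,Am,He}, where
the underlying measure is doubling.

Theorems \ref{thm:max} and \ref{thm:riesz} settle the two problems for all $G$
and all $k\ge0$. The weak type constant that we obtain for $P_*$ is logarithmic
in the homogeneous dimension and otherwise independent of $G$ and $k$. For the
Euclidean heat semigroup and Lebesgue measure, a logarithmic bound is due to
Spector and Stockdale \cite{SS}, and a doubly logarithmic one is given in
\cite{WYZ}. We do not claim that our logarithm is necessary. The dependence on
$G$ and $k$ in our bound for $\Rz_1$, $p\ge2$, is optimal.

We need no precise pointwise estimates of the Dunkl kernel. By R\"osler's
positivity theorem \cite{R2}, the kernel of $e^{-tL}$ is an average of
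elementary Gaussian expressions, and all kernel estimates are made under the
integral sign. This way of working was used with Schl\"afli's formula in the
Laguerre and Bessel settings, see \cite{Sa,BCN}. Here the averaging measures are
not explicit, but their mean over the sphere is \cite{Xu}, and the argument is
arranged so that nothing else about them is required.

The splitting of $P_*$ into a local and a global part, and the study of the
latter along rays, follow the Gaussian tradition \cite{Mu,Sj,GMMST}. For the
local part we compare the semigroup with its ergodic means, as in \cite{StS},
and use $L^2$ estimates on logarithmically many time scales, as in \cite{SS}.
The partial balayage and Mellin analysis of \cite{SS} are replaced by a
truncation and a one-sided chaining argument of Rademacher--Menshov type. For
the Riesz transforms we combine Meyer's square function method \cite{Me1,Me2}
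with the obstacle decomposition of Ouyang, Spector and Stockdale \cite{OSS}, in
the abstract form of Chen, Jiang, Li and Li \cite{CJLL}. That decomposition was
applied to the Dunkl Laplacian by Mukherjee \cite{Muk}. For its use with first
and second order Gaussian Riesz transforms see \cite{GM} and the work of Chen,
Chewi, Lu and Zhang cited there.

Section \ref{sec:prel} describes the setting and states the theorems. The lemmas
are proved in Section \ref{sec:prep}, and the theorems in Section
\ref{sec:proof}.

All $L^p$ norms and all inner products of functions refer to the probability
measure $\mu$ defined below. It is enough to treat real-valued functions, and
we do so. We write $X\lesssim Y$ if $X\le CY$ with an \emph{absolute} constant
$C$, and $X\simeq Y$ if also $Y\lesssim X$. A subscript $p$ on these symbols
allows the constant to depend on $p$, and on nothing else.

\section{Preliminaries and main results}\label{sec:prel}

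Let $R\subset\rd$ be a reduced root system, not necessarily spanning, normalized
by $|\alpha|^2=2$. Let $R_+$ be a positive subsystem, and let $G$ be the group
generated by the reflections $\sigma_\alpha x=x-\langle\alpha,x\rangle\alpha$.
Fix a $G$-invariant function $k\colon R\to[0,\infty)$. The Dunkl gradient
\cite{Du} is
$$
Tf=(T_1f,\dots,T_df)=\nabla f+\sum_{\alpha\in R_+}k(\alpha)\,(\delta_\alpha f)\,\alpha,
\qquad
\delta_\alpha f(x)=\frac{f(x)-f(\sigma_\alpha x)}{\langle\alpha,x\rangle}.
$$
The operators $T_j$ commute and lower the degree of homogeneous polynomials by
one. Our estimates involve the two parameters
$$
N=d+2\sum_{\alpha\in R_+}k(\alpha),\qquad
\kappa=\max_{|v|=1}\sum_{\alpha\in R_+}k(\alpha)\langle\alpha,v\rangle^2 .
$$
The first is the homogeneous dimension. The second equals $(N-d)/d$ if $G$ acts
irreducibly, and $2\max k$ if $G=\mathbb Z_2^d$. Let $\mu$ be the probability
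measure
$$
d\mu(x)=c\,e^{-|x|^2/2}\prod_{\alpha\in R_+}|\langle\alpha,x\rangle|^{2k(\alpha)}\,dx .
$$
Polynomials are dense in $L^p$, $1\le p<\infty$. The normalization with
$e^{-|x|^2}$, also common in the literature, differs from ours by a dilation.

We recall some facts from \cite{R1}. Let $H_n$ be the image under
$e^{-\Delta_k/2}$ of the homogeneous polynomials of degree $n$. Then $L^2$ is
the orthogonal sum of the spaces $H_n$, $n\ge0$, and $L=n$ on $H_n$. This defines
$L$ as a self-adjoint operator. Throughout the paper
$$
r=e^{-t},\qquad s=s(t)=1-e^{-2t}.
$$
The operator $P_t=e^{-tL}$ has, with respect to $\mu$, the Mehler kernel
\begin{equation}\label{mehler}
M_t(x,y)=s^{-N/2}\exp\Big(-\frac{r^2(|x|^2+|y|^2)}{2s}\Big)E\Big(\frac{rx}{s},y\Big).
\end{equation}
Here $E$ is the Dunkl kernel. It is continuous and symmetric, satisfies
$E(cx,y)=E(x,cy)$ for $c\in\mathbb R$, and
\begin{equation}\label{gauss}
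\int E(x,y)\,d\mu(x)=e^{|y|^2/2}.
\end{equation}
By \cite{R2}, for each $x$ there is a probability measure $\nu_x$ on the ball
$\{|\eta|\le|x|\}$ such that
\begin{equation}\label{rosler}
E(x,y)=\int e^{\langle\eta,y\rangle}\,d\nu_x(\eta),\qquad y\in\rd .
\end{equation}
Thus $\{P_t\}$ is a symmetric Markov semigroup, and
$0<M_t(x,y)\le s^{-N/2}e^{|x|^2/2}$. In particular, for $f\in L^1$ the integral
$P_tf(x)$ converges everywhere and is continuous in $(x,t)\in\rd\times(0,\infty)$.

The operator $P_*f=\sup_{t>0}|P_tf|$ is bounded on $L^p$, $p>1$, by Stein's
maximal theorem \cite{St}. Our first result is the endpoint estimate.

\begin{Th}\label{thm:max}
There is an absolute constant $C$ such that, for every $d$, $R$ and $k\ge0$,
$$
\mu\{P_*f>\lambda\}\le\frac{C\log(2N)}{\lambda}\,\|f\|_1,
\qquad f\in L^1,\quad\lambda>0 .
$$
\end{Th}

\begin{Cor}
The same estimate holds for $\sup_{t>0}|e^{-t\sqrt L}f|$. For every $f\in L^1$,
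both $P_tf$ and $e^{-t\sqrt L}f$ tend to $f$ almost everywhere as $t\to0^+$.
\end{Cor}

\begin{proof}
Subordination gives $|e^{-t\sqrt L}f|\le P_*f$. The convergence is clear for
polynomials, and the maximal inequality extends it to $L^1$.
\end{proof}

On $G$-invariant functions $\{P_t\}$ is a diffusion semigroup. For root systems
of types $A$ and $B$, Theorem \ref{thm:max} therefore covers the Dyson-type
diffusions whose invariant laws are the $\beta$-Hermite and $\beta$-Laguerre
ensembles, for all $\beta>0$.

For $m\ge1$ write $T^mf=(T_{j_1}\cdots T_{j_m}f)_{1\le j_1,\dots,j_m\le d}$, and
measure this array in the Euclidean norm. The Riesz transform of order $m$ is
defined on polynomials by $\Rz_m=T^mL^{-m/2}$, where $L^{-m/2}=0$ on constants.

\begin{Th}\label{thm:riesz}
Let $d$, $R$ and $k\ge0$ be arbitrary.
\begin{itemize}
\item[(a)] For $m\ge1$ and $1<p<\infty$, $\Rz_m$ extends to a bounded operator
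on $L^p$.
\item[(b)] For $m=1,2$, $f\in L^2$ and $\lambda>0$,
$$
\mu\{|\Rz_mf|>\lambda\}\lesssim
\big[(1+\kappa)(1+|R_+|)\big]^{m/2}\,\frac{\|f\|_1}{\lambda}.
$$
Hence $\Rz_1$ and $\Rz_2$ extend to operators of weak type $(1,1)$.
\item[(c)] For $2\le p<\infty$,
$\|\Rz_1\|_{L^p\to L^p}\simeq_p\sqrt{1+\kappa}$.
\end{itemize}
\end{Th}

The restriction $m\le2$ in (b) is needed already for $k=0$, see \cite{GMST}.

\section{Preparatory results}\label{sec:prep}

In polar coordinates $x=a\omega$ the measure $\mu$ is the product of a
probability measure $\mu_S$ on $S^{d-1}$ and the probability measure
$$
d\gamma(a)=Z_N^{-1}a^{N-1}e^{-a^2/2}\,da,\qquad Z_N=2^{N/2-1}\Gamma(N/2),
$$
on $(0,\infty)$. For $a,b\ge0$ and $u\in[-1,1]$ put
$$
\mathfrak m_t(a,b,u)=s^{-N/2}\exp\Big(-\frac{r^2a^2+r^2b^2-2rabu}{2s}\Big).
$$
For integer $N$ this is the classical Mehler kernel of $\mathbb R^N$, written in
terms of two lengths and the cosine of an angle. The first lemma expresses $M_t$
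through $\mathfrak m_t$. Formula \eqref{xu} is due to Xu \cite{Xu}; we include a
short proof.

\begin{Lem}\label{lem:rep}
There are probability measures $\pi_{\omega,\omega'}$ on $[-1,1]$, weakly
continuous in $\omega,\omega'\in S^{d-1}$, such that
\begin{equation}\label{rep}
M_t(a\omega,b\omega')=\int\mathfrak m_t(a,b,u)\,d\pi_{\omega,\omega'}(u),
\qquad a,b\ge0,\quad t>0 .
\end{equation}
If $N>1$, then for every $\omega'$ and every Borel function $g\ge0$,
\begin{equation}\label{xu}
\iint g(u)\,d\pi_{\omega,\omega'}(u)\,d\mu_S(\omega)
=c_N\int_0^\pi g(\cos\theta)\sin^{N-2}\theta\,d\theta,
\end{equation}
where $c_N=\Gamma(N/2)/\big(\sqrt\pi\,\Gamma((N-1)/2)\big)$.
\end{Lem}

\begin{proof}
Let $\pi_{\omega,\omega'}$ be the image of $\nu_\omega$ under
$\eta\mapsto\langle\eta,\omega'\rangle$. By \eqref{rosler},
$E(a\omega,b\omega')=\int e^{abu}\,d\pi_{\omega,\omega'}(u)$ for all real $a,b$.
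This gives \eqref{rep}. It also gives the weak continuity, since the
exponentials span a dense subspace of $C[-1,1]$.

Let $\Pi=\int\pi_{\omega,\omega'}\,d\mu_S(\omega)$. By \eqref{gauss},
$\iint e^{abu}\,d\Pi(u)\,d\gamma(a)=e^{b^2/2}$ for $b\in\mathbb R$. Since
$\int a^{2n}d\gamma=2^n(N/2)_n$, comparison of power series shows that the odd
moments of $\Pi$ vanish and $\int u^{2n}d\Pi=(1/2)_n/(N/2)_n$. The measure on the
right of \eqref{xu} has the same moments, and a measure on $[-1,1]$ is
determined by its moments.
\end{proof}

We call a pair $(x,t)$ \emph{local} if $s(t)|x|^2\le2N$, and \emph{global}
otherwise. Let $\ell(t)$ be the largest of the numbers $1,\frac12,\frac14,\dots$
that does not exceed $t$. At local pairs there is a Harnack inequality in time,
of Li--Yau type.

\begin{Lem}\label{lem:harnack}
Let $0\le f\in L^1$ and let $(x,t)$ be local. Then
$$
P_\tau f(x)\ge\tfrac12P_tf(x),\qquad t\le\tau\le t+\frac{\ell(t)}{4N}.
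$$
\end{Lem}

\begin{proof}
Choose $X,Y\in\mathbb R^2$ with $|X|=a$, $|Y|=b$ and $\langle X,Y\rangle=abu$,
and put $z=Y-rX$. Then $\mathfrak m_t(a,b,u)=s^{-N/2}\exp(b^2/2-|z|^2/(2s))$.
Since $\partial_tz=rX$ and $\partial_ts=2r^2$,
$$
\partial_t\log\mathfrak m_t(a,b,u)
=-\frac{Nr^2}{s}-\frac{r\langle z,X\rangle}{s}+\frac{r^2|z|^2}{s^2}
\ge-\frac Ns-\frac{a^2}4 .
$$
The function $s$ is increasing, and $s(t)\ge\frac34\min(t,1)\ge\frac34\ell(t)$.
So for $a=|x|$ and $\tau\ge t$,
$$
\partial_\tau\log\mathfrak m_\tau(a,b,u)\ge-\frac{3N}{2s(t)}\ge-\frac{2N}{\ell(t)} .
$$
Hence $\mathfrak m_\tau\ge e^{-1/2}\mathfrak m_t$ in the stated range of $\tau$,
for all $b$ and $u$. Now use \eqref{rep}.
\end{proof}

The next lemma deals with global pairs. Put $\Psi(a)=Z_N^{-1}a^{N-2}e^{-a^2/2}$.
We have $-\Psi'(a)\,da=(1-(N-2)/a^2)\,d\gamma(a)$, so
\begin{equation}\label{tail}
\gamma([a,\infty))\le2\Psi(a),\qquad a^2\ge2N .
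\end{equation}
We take the supremum of $\Psi\mathfrak m_t$ over the time and the radius
simultaneously:
$$
K(b,u)=\sup\big\{\Psi(a)\,\mathfrak m_t(a,b,u):\ a,t>0,\ s(t)a^2>2N\big\}.
$$
This function is lower semicontinuous, hence Borel.

\begin{Lem}\label{lem:global}
If $N\ge2$, then for all $b>0$
$$
c_N\int_0^\pi K(b,\cos\theta)\sin^{N-2}\theta\,d\theta\lesssim1 .
$$
\end{Lem}

\begin{proof}
Fix $\theta\in(0,\pi)$ and $a,t$ with $sa^2>2N$. Put
$$
\rho=\frac{a\sin\theta}{\sqrt s},\qquad
\zeta=\frac{a\cos\theta-rb}{\sqrt s},\qquad D=\sqrt{\rho^2+\zeta^2}.
$$
Then $sD^2=a^2+r^2b^2-2rab\cos\theta\ge(a-rb)^2$, and
$e^{-a^2/2}\mathfrak m_t(a,b,\cos\theta)=s^{-N/2}e^{-D^2/2}$. Therefore
$$
I:=c_N\Psi(a)\,\mathfrak m_t(a,b,\cos\theta)\sin^{N-2}\theta
=\frac1s\,\chi(\rho)\,e^{-\zeta^2/2},
$$
where $\chi(\rho)=c_NZ_N^{-1}\rho^{N-2}e^{-\rho^2/2}$. The function $\log\chi$
has second derivative at most $-1$, and its derivative vanishes at
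$\rho_0=\sqrt{N-2}$. With $v=(N-2)/2$, Stirling's formula gives
$$
\chi(\rho_0)=\frac{v^ve^{-v}}{\sqrt\pi\,\Gamma(v+1/2)}\lesssim1 .
$$
It follows that
$$
I\lesssim\frac\Theta s,\qquad
\Theta=\exp\Big(-\frac{(\rho-\rho_0)^2+\zeta^2}{2}\Big).
$$
Note that $\Theta\le1$, $D\Theta\lesssim\sqrt N$ and $\rho^2\Theta\lesssim N$.
There are three cases.

If $s\ge1/2$, then $I\lesssim1$.

If $D\ge a/(2\sqrt s)$, then $D\ge\sqrt{2N}/(2s)$, because $a\sqrt s>\sqrt{2N}$.
So $I\lesssim D\Theta/\sqrt N\lesssim1$.

In the remaining case $r^2>1/2$ and $|a-rb|\le D\sqrt s<a/2$, so $a\simeq b$.
Put $B=b^2/N$. From $1/s<a^2/(2N)$ we get $I\lesssim B$. From
$1/s=\rho^2/(a\sin\theta)^2$ we get $I\lesssim1/(B\sin^2\theta)$.

Taking the supremum over $a$ and $t$, we obtain
$$
c_NK(b,\cos\theta)\sin^{N-2}\theta\lesssim1+\min\Big(B,\frac1{B\sin^2\theta}\Big).
$$
The integral of the right-hand side over $(0,\pi)$ is bounded uniformly in $B$,
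since $\int_0^\infty\min(B,B^{-1}\theta^{-2})\,d\theta=2$.
\end{proof}

Let $\En(g)=\|L^{1/2}g\|_2^2$, with the value $\infty$ if
$g\in L^2\setminus\dom(L^{1/2})$. The next lemma concerns large values of
$P_\tau f(x)$ that persist for a short time. Its proof uses only that $\{P_t\}$
is a symmetric Markov semigroup with spectral gap $1$.

\begin{Lem}\label{lem:chain}
Let $f\ge0$ be bounded and let $J\ge1$ be an integer. Let $X$ be the set of
points $x$ for which there is $t>0$ with
$$
P_\tau f(x)\ge1\qquad\text{for all }\tau\in[t,\,t+2^{-J}\ell(t)].
$$
Then $X$ is contained in a set of measure $\lesssim J\|f\|_1$.
\end{Lem}

\begin{proof}
We may assume $\|f\|_1\le1/4$. Put $U_\tau=P_\tau f$ and $V_\tau=\min(U_\tau,1)$.
Since $P_hV_\tau$ is bounded both by $U_{\tau+h}$ and by $1$,
\begin{equation}\label{super}
V_{\tau+h}\ge P_hV_\tau,\qquad \tau,h>0 .
\end{equation}
We claim that
\begin{equation}\label{energy}
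\int_0^\infty\En(V_\tau)\,d\tau\le\|f\|_1 .
\end{equation}
Indeed, $V_\tau$ and $W_\tau=U_\tau-V_\tau$ are nondecreasing functions of
$U_\tau$. Hence $\langle(I-P_h)W_\tau,V_\tau\rangle$, which equals
$$
\frac12\iint\big(W_\tau(x)-W_\tau(y)\big)\big(V_\tau(x)-V_\tau(y)\big)
M_h(x,y)\,d\mu(x)\,d\mu(y),
$$
is nonnegative. That is,
$\langle(I-P_h)V_\tau,V_\tau\rangle\le\langle(I-P_h)U_\tau,V_\tau\rangle$.
Divide by $h$ and let $h\to0$. With $\Phi(u)=\int_0^u\min(v,1)\,dv$ we get
$$
\En(V_\tau)\le\langle LU_\tau,V_\tau\rangle=-\frac{d}{d\tau}\int\Phi(U_\tau)\,d\mu .
$$
As $0\le\Phi(u)\le u$ for $u\ge0$, integration in $\tau$ proves \eqref{energy}.

Define two square functions by
\begin{align*}
Q(x)^2&=\sum_{i\in\mathbb Z}2^i\int_0^\infty\big|(I-P_{2^{-i}})V_\tau(x)\big|^2\,d\tau,\\
Q_0(x)^2&=\int_0^\infty\Big|V_\tau(x)-\int V_\tau\,d\mu\Big|^2\,d\tau .
\end{align*}
For $n\ge0$ we have
$\sum_i2^i(1-e^{-2^{-i}n})^2\le\sum_i\min(2^i,2^{-i}n^2)\le4n$. Expanding
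$V_\tau$ in the spaces $H_n$ and using \eqref{energy}, we find
\begin{equation}\label{Q}
\|Q\|_2^2\le4\|f\|_1,\qquad\|Q_0\|_2^2\le\|f\|_1 .
\end{equation}

Let $x\in X$, let $t$ be a corresponding time, and write $\ell=\ell(t)$ and
$A(h)=h^{-1}\int_t^{t+h}V_\tau(x)\,d\tau$. By \eqref{super} and the
Cauchy--Schwarz inequality,
\begin{align*}
A(h)-A(2h)&=\frac1{2h}\int_t^{t+h}\big(V_\tau(x)-V_{\tau+h}(x)\big)\,d\tau
\le\frac1{2h}\int_t^{t+h}(I-P_h)V_\tau(x)\,d\tau\\
&\le\frac12\Big(\frac1h\int_0^\infty|(I-P_h)V_\tau(x)|^2\,d\tau\Big)^{1/2}.
\end{align*}
Sum over the $J$ dyadic values $h=2^{-J}\ell,\dots,\ell/2$. Since
$A(2^{-J}\ell)=1$, another application of the Cauchy--Schwarz inequality gives
$$
1\le A(\ell)+\tfrac12\sqrt J\,Q(x).
$$
So either $Q(x)\ge J^{-1/2}$ or $A(\ell)\ge1/2$.

Suppose that $A(\ell)\ge1/2$. If $t\ge1$, then $\ell=1$ and
$A(1)\le\|f\|_1+Q_0(x)$, whence $Q_0(x)\ge1/4$. If $t<1$, then $t+\ell<3\ell$
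and $A(\ell)\le3f^*(x)$, where
$f^*=\sup_{h>0}h^{-1}\int_0^hP_\tau f\,d\tau$. We have shown that
$$
X\subset\{Q\ge J^{-1/2}\}\cup\{Q_0\ge1/4\}\cup\{f^*\ge1/6\}.
$$
By \eqref{Q}, the first two sets have measures at most $4J\|f\|_1$ and
$16\|f\|_1$. The third is controlled by the Hopf--Dunford--Schwartz theorem
\cite[Theorem VIII.7.7]{DS}, which gives
$\mu\{f^*>\lambda\}\lesssim\|f\|_1/\lambda$ for every strongly continuous
semigroup of contractions on $L^1$ that also contracts the $L^\infty$ norm.
\end{proof}

We turn to the Dunkl gradient. For polynomials $f$, a direct computation gives
the carr\'e du champ
\begin{equation}\label{cdc}
\mathbf\Gamma(f):=fLf-\tfrac12L(f^2)
=|\nabla f|^2+\sum_{\alpha\in R_+}k(\alpha)(\delta_\alpha f)^2 ,
\end{equation}
and $\En(f)=\int\mathbf\Gamma(f)\,d\mu$. The Cauchy--Schwarz inequality, applied
to $\langle Tf,v\rangle$ with $|v|=1$, shows that
\begin{equation}\label{TG}
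|Tf|^2\le(1+\kappa)\,\mathbf\Gamma(f).
\end{equation}
Since $T_j$ commutes with $\Delta_k$, it maps $H_n$ into $H_{n-1}$. In particular,
\begin{equation}\label{comm}
T_jP_t=e^{-t}P_tT_j\qquad\text{on polynomials.}
\end{equation}

\begin{Lem}\label{lem:T}
For $m\ge1$ the operator $T^m$ extends by continuity to $\dom(L^{m/2})$, and for
$u$ in this domain
$$
\|T^mu\|_2\le(1+\kappa)^{m/2}\|L^{m/2}u\|_2,\qquad
\mu\{T^mu\ne0\}\le(1+|R_+|)^m\mu\{u\ne0\}.
$$
\end{Lem}

\begin{proof}
By \eqref{TG}, $\|Tu\|_2^2\le(1+\kappa)n\|u\|_2^2$ for $u\in H_n$. Iteration and
orthogonality give the first estimate. They also show that each $T_j$ maps
$\dom(L^{m/2})$ continuously into $\dom(L^{(m-1)/2})$. So it suffices to prove
the second estimate for $m=1$.

Approximate $u\in\dom(L^{1/2})$ by polynomials in the graph norm. Off the
reflecting hyperplanes the density of $\mu$ is locally bounded below. Hence, by
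\eqref{cdc}, $u$ belongs to $W^{1,2}_{\mathrm{loc}}$ there, and the formula
defining $Tu$ holds almost everywhere. The gradient of a Sobolev function
vanishes almost everywhere on its zero set. Thus, with $\Omega=\{u\ne0\}$, we
have $Tu=0$ almost everywhere outside
$\Omega\cup\bigcup_{\alpha\in R_+}\sigma_\alpha\Omega$. Since $\mu$ is
$G$-invariant, the estimate follows.
\end{proof}

The last lemma is Meyer's square function inequality \cite{Me1}. We give the
martingale proof, to make clear that the nonlocal part of $L$ does not affect
the constant.

\begin{Lem}\label{lem:meyer}
For $2\le p<\infty$ and all polynomials $f$,
$$
\Big\|\int_0^\infty P_t\mathbf\Gamma(P_tf)\,dt\Big\|_{p/2}\lesssim_p\|f\|_p^2 .
$$
\end{Lem}

\begin{proof}
Fix $t_0>0$ and $n\ge1$, and put $h=t_0/n$. Let $\xi_0,\dots,\xi_n$ be the
stationary reversible Markov chain with transition operator $P_h$. Then
$Y_j=P_{(n-j)h}f(\xi_j)$ is a martingale with $Y_n=f(\xi_n)$. With
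$\mathbf\Gamma_h(g)=P_h(g^2)-(P_hg)^2$, the sum of the conditional variances of
its increments is
$$
\Sigma=\sum_{j=0}^{n-1}\mathbf\Gamma_h\big(P_{(n-j-1)h}f\big)(\xi_j).
$$
For $p\ge2$ the conditional square function inequality \cite{Bu} states that
$\mathbb E\,\Sigma^{p/2}\lesssim_p\mathbb E|Y_n|^p$. Conditioning on $\xi_n$ and
using reversibility, we get
$$
\Big\|\sum_{l=0}^{n-1}P_{(l+1)h}\mathbf\Gamma_h(P_{lh}f)\Big\|_{p/2}
\lesssim_p\|f\|_p^2 .
$$
All these functions lie in a fixed finite-dimensional space of polynomials, and
in that space $\mathbf\Gamma_h(P_tf)=2h\mathbf\Gamma(P_tf)+O(h^2)$ uniformly for
$0\le t\le t_0$. Let $n\to\infty$ and then $t_0\to\infty$.
\end{proof}

\section{Proofs of Theorems \ref{thm:max} and \ref{thm:riesz}}\label{sec:proof}

\subsection{The maximal operator $P_*$}\quad\\
By positivity and monotone convergence we may assume that $f$ is nonnegative and
bounded, and by homogeneity that $\lambda=2$. We may also assume $N\ge2$. Indeed,
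$R$ can be regarded as a root system in $\mathbb R^{d+1}$. This replaces $N$ by
$N+1$ and $\mu$ by its product with the standard Gaussian measure, and it does
not change $P_t$ on functions of the first $d$ variables.

Write $\{P_*f>2\}=X_{\mathrm{loc}}\cup X_{\mathrm{glob}}$, where
$X_{\mathrm{loc}}$ consists of those $x$ for which $P_tf(x)>2$ at some local pair
$(x,t)$, and $X_{\mathrm{glob}}$ is defined in the same way with global pairs.
By continuity, the first set is $\sigma$-compact and the second is open.

\smallskip
\noindent\textbf{Step 1.} We estimate the local part. Choose $J$ with
$4N\le2^J<8N$. By Lemma \ref{lem:harnack}, $X_{\mathrm{loc}}$ is contained in the
set $X$ of Lemma \ref{lem:chain}. Therefore
$$
\mu(X_{\mathrm{loc}})\lesssim\log(2N)\,\|f\|_1 .
$$

\smallskip
\noindent\textbf{Step 2.} We estimate the global part. For $\omega\in S^{d-1}$ let
$$
F(\omega)=\iint K(|y|,u)\,d\pi_{\omega,y/|y|}(u)\,f(y)\,d\mu(y).
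$$
Tonelli's theorem, \eqref{xu} and Lemma \ref{lem:global} give
$\int F\,d\mu_S\lesssim\|f\|_1$.

Suppose that $a\omega\in X_{\mathrm{glob}}$, and let $t$ be a corresponding time.
Then $a^2\ge s(t)a^2>2N$. By \eqref{tail}, \eqref{rep} and the definition of $K$,
$$
\gamma([a,\infty))\le2\Psi(a)\le\Psi(a)P_tf(a\omega)\le F(\omega).
$$
The right-hand side does not depend on $a$. Letting $a$ approach the infimum of
the section $\{a:a\omega\in X_{\mathrm{glob}}\}$, we see that this section has
$\gamma$-measure at most $F(\omega)$. Hence
$$
\mu(X_{\mathrm{glob}})\le\int F\,d\mu_S\lesssim\|f\|_1 .
$$
This proves Theorem \ref{thm:max}. \qed

\subsection{The Riesz transforms $\Rz_m$}\quad\\
By Lemma \ref{lem:T}, $\Rz_m$ is bounded on $L^2$ with norm at most
$(1+\kappa)^{m/2}$.

\smallskip
\noindent\textbf{Step 1.} We prove (b), using the following result
\cite[Theorem 1.3]{CJLL}. \emph{Let $A$ be a self-adjoint operator on $L^2$ such
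that $A\ge\varepsilon I$ for some $\varepsilon>0$ and $e^{-tA}$ is
sub-Markovian. Given $0\le f\in L^1\cap L^2$ and $h>0$, one can write $f=Au+g$,
where $0\le u\in\dom(A)$ and}
$$
0\le g\le h,\qquad\|g\|_1\le\|f\|_1,\qquad h\,\mu\{u>0\}\le\|f\|_1 .
$$
The operator $A=L^{m/2}+\varepsilon I$ satisfies the hypotheses for $m=2$ and,
by subordination, for $m=1$. We have $T^mA^{-1}f=T^mu+T^mA^{-1}g$ and
$\|g\|_2^2\le h\|f\|_1$. Lemma \ref{lem:T} and Chebyshev's inequality give
$$
\mu\{|T^mA^{-1}f|>\lambda\}
\le\Big(\frac{(1+|R_+|)^m}{h}+\frac{(1+\kappa)^mh}{\lambda^2}\Big)\|f\|_1 .
$$
The choice $h=\lambda\big((1+|R_+|)/(1+\kappa)\big)^{m/2}$ yields the bound in
(b) for $T^mA^{-1}$, uniformly in $\varepsilon$. The nonzero eigenvalues of $L$
are at least $1$, so Lemma \ref{lem:T} also gives
$$
\|T^mA^{-1}f-\Rz_mf\|_2\le\varepsilon(1+\kappa)^{m/2}\|f\|_2 .
$$
Letting $\varepsilon\to0$ proves (b) for $f\ge0$, and splitting $f$ into its
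positive and negative parts proves it in general. By Marcinkiewicz
interpolation, $\Rz_1$ is bounded on $L^p$ for $1<p\le2$.

\smallskip
\noindent\textbf{Step 2.} We prove the upper bound in (c). Let $f$ be a
polynomial. By \eqref{comm}, Jensen's inequality and \eqref{TG},
$$
|TP_{2t}f|^2\le P_t\big(|TP_tf|^2\big)\le(1+\kappa)P_t\mathbf\Gamma(P_tf).
$$
Lemma \ref{lem:meyer} therefore implies
\begin{equation}\label{g1}
\Big\|\Big(\int_0^\infty|TP_tf|^2\,dt\Big)^{1/2}\Big\|_p
\lesssim_p\sqrt{1+\kappa}\,\|f\|_p,\qquad2\le p<\infty .
\end{equation}

We also need the general Littlewood--Paley--Stein inequality. If $\Lambda\ge0$ is
self-adjoint and $e^{-t\Lambda}$ contracts every $L^q$, $1\le q\le\infty$, then
\begin{equation}\label{g2}
\Big\|\Big(\int_0^\infty|\Lambda^{1/2}e^{-t\Lambda}g|^2\,dt\Big)^{1/2}\Big\|_q
\lesssim_q\|g\|_q,\qquad1<q<\infty .
\end{equation}
This is the square function estimate of \cite{CDMY} for $z^{1/2}e^{-z}$, combined
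with Cowling's functional calculus \cite{Co}. It remains true for $\rd$-valued
$g$, with a constant independent of $d$: apply it to $\sum_j\pm g_j$, average
over the signs, and use the Khintchine--Kahane inequality.

Take $\Lambda=L+I$. Since $T_jH_n\subset H_{n-1}$, we have
$\Lambda^{1/2}e^{-t\Lambda}\Rz_1f=TP_tf$. Thus, for every $\rd$-valued
polynomial $g$,
$$
\langle\Rz_1f,g\rangle
=2\int_0^\infty\big\langle TP_tf,\Lambda^{1/2}e^{-t\Lambda}g\big\rangle\,dt .
$$
H\"older's inequality, \eqref{g1} and \eqref{g2} with $q=p/(p-1)$ now give
$\|\Rz_1f\|_p\lesssim_p\sqrt{1+\kappa}\,\|f\|_p$.

\smallskip
\noindent\textbf{Step 3.} We prove the lower bound in (c). Let $v$ be a unit
eigenvector of the matrix $\sum_{\alpha\in R_+}k(\alpha)\,\alpha\otimes\alpha$
with eigenvalue $\kappa$, and let $f(x)=\langle v,x\rangle$. Then $Lf=f$,
$\delta_\alpha f=\langle\alpha,v\rangle$, and $\Rz_1f=Tf=(1+\kappa)v$. For an
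integer $n\ge1$ and real $y,z$, convexity of $y^{2n-2}$ gives
$$
(y-z)(y^{2n-1}-z^{2n-1})\le(2n-1)(y-z)^2\,\frac{y^{2n-2}+z^{2n-2}}2 .
$$
Using this, the polarized form of \eqref{cdc} and the $G$-invariance of $\mu$,
we obtain
$$
\int f^{2n}\,d\mu=\langle Lf,f^{2n-1}\rangle
\le(2n-1)(1+\kappa)\int f^{2n-2}\,d\mu .
$$
By induction $\|f\|_p\lesssim_p\sqrt{1+\kappa}$, whereas
$\|\Rz_1f\|_p=1+\kappa$. This completes the proof of (c).

\smallskip
\noindent\textbf{Step 4.} We prove (a). By Steps 1 and 2, the operators
$S_j=T_jL^{-1/2}$ are bounded on $L^p$ for all $1<p<\infty$. On polynomials,
$$
T_{j_1}\cdots T_{j_m}L^{-m/2}
=\prod_{i=1}^m\big(I-(m-i)(L+m)^{-1}\big)^{1/2}\;S_{j_1}\cdots S_{j_m}.
$$
Indeed, both sides vanish on $H_n$ for $n<m$. For $n\ge m$, on $H_n$ we have
$$
S_{j_1}\cdots S_{j_m}=\big(n(n-1)\cdots(n-m+1)\big)^{-1/2}\,T_{j_1}\cdots T_{j_m},
$$
and the product of square roots acts on $H_{n-m}$ as multiplication by
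$\big(n(n-1)\cdots(n-m+1)\big)^{1/2}n^{-m/2}$. Finally,
$(L+m)^{-1}=\int_0^\infty e^{-mt}P_t\,dt$ has norm at most $1/m$ on $L^p$. So each
square root is given by a binomial series that converges in the operator norm
on $L^p$. This proves (a), and with it Theorem \ref{thm:riesz}. \qed

\end{document}
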